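\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\conv}{conv}

\title{Monotone Relaxation in the Ising Model\\ under the Worst External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
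Stronger interactions are expected to slow down the Glauber dynamics of a spin system. For the Ising ferromagnet at zero field this is a conjecture of Peres, and for a general fixed field it is false. In this paper, we settle the question for the \textit{worst-field} relaxation time, that is, the supremum of the relaxation time over all external fields. We first prove that on every finite graph this quantity is nondecreasing in every coupling, hence also in the inverse temperature and under the addition of edges. We further prove that the ferromagnet is the slowest model among all couplings of given absolute values. The comparison constant is exactly one, and the same holds for log-Sobolev and entropy factorization constants. The proof writes an arbitrary Ising measure as a finite mixture of spin-flipped ferromagnets, all of which give the same mean to a prescribed test function. We then show that only the fields at the endpoints of the modified edges have to be optimized. Finally, we extend the comparison to bounded pair interactions on arbitrary state spaces, including Potts and $O(N)$ models. The zero-field conjecture itself is not settled here.
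\end{abstract}

\section{Introduction}

Glauber dynamics is the standard way to sample a spin system and the standard model of its approach to equilibrium. For the equilibrium Ising ferromagnet, classical correlation inequalities compare different models exactly: correlations increase with the couplings, and they dominate those of models with couplings of mixed signs \citep{Ginibre}. It is natural to expect that the relaxation time of the dynamics is ordered in the same way. However, the relaxation time is the inverse of an eigenvalue, and these inequalities do not apply to it directly.

Several works have studied this \textit{monotonicity problem}. Peres conjectured that the relaxation time of the zero-field ferromagnet on any graph increases with each coupling; see \citet[Conjecture 2]{Nacu} and the open problems in \citet{LP}. Specifically, \citet{Nacu} proved the conjecture for the cycle, and \citet{Kargin} proved monotonicity in the temperature for the mean-field model. Both proofs use an exact reduction of the dynamics, to linear functions in the first case and to the magnetization in the second. \citet{Shirai} showed that the expected spin at a fixed time, started from the all-plus state, need not increase with the couplings.

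Meanwhile, many of the strongest general bounds on the dynamics are uniform in the external field \citep{BB,EKZ,CE,BD}. This uniformity is built into their proofs, because conditioning and localization both create fields. These works therefore estimate the constant of the \textit{worst} field. For the relaxation time, this constant is
\begin{equation}\label{eq:taustar}
\tau^*(J)=\sup_{h}\tau(J,h),
\end{equation}
where $\tau(J,h)$ is the relaxation time with couplings $J$ and field $h$. The known estimates increase with the inverse temperature, but they are only upper bounds. They do not tell us whether $\tau^*$ itself is monotone, or whether frustration can make a system slower than the ferromagnet. We have not found an answer to either question in the literature. In this work, we answer both by proving that
\begin{center}
\emph{On every graph and at every temperature, no pair interaction of strength at most $J$ relaxes more slowly than the Ising ferromagnet $J$ in its worst field.}
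\end{center}
Our contributions are the following.
\begin{enumerate}[leftmargin=*]
\item We prove that $\tau(K,h)\le\tau^*(J)$ whenever $|K_{uv}|\le J_{uv}$ for all $u,v$. In particular, $\tau^*$ is nondecreasing in every coupling. This is the worst-field form of the monotonicity problem, and it holds with no assumption on the graph or the temperature. The same comparison holds for block dynamics, Metropolis dynamics and several entropy inequalities.
\item We determine the role of the field. For a fixed field, the relaxation time can have arbitrarily many peaks as the temperature varies. Zero field need not be the worst one, even on three vertices. On the other hand, when a single ferromagnetic coupling is increased, monotonicity holds as soon as we optimize the two fields at its endpoints.
\item We extend the comparison to pair interactions on arbitrary state spaces. This identifies the largest relaxation time over all such systems of given strength. It also shows that the worst-field relaxation time of the ferromagnetic Potts model does not depend on the number of colors.
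\end{enumerate}

Our proof belongs to the family of needle decompositions introduced by \citet{LS} and \citet{KLS}. The closest earlier work is that of \citet{EKZ}, whose argument has three parts:
\begin{enumerate}
\item split the measure by linear tilts that essentially preserve the mean of the test function;
\item use that the Dirichlet form decreases on average under the splitting;
\item continue until the interaction matrix has rank one, and estimate the resulting model directly.
\end{enumerate}
We use the first two ideas, in the extreme point formulation of \citet{FG}. The new ingredient replaces the third. We split on two sites at a time, and this makes the interaction \textit{stronger} in both components. The coupling between $u$ and $v$ moves in the direction of the sign of $\Cov(f,\sigma_u)\Cov(f,\sigma_v)$, where $f$ is the test function. Since this sign is a product of two site signs, the final components have no frustration. Nothing is estimated along the way, so no constant is lost.

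Section~\ref{sec:model} defines the model and the functional inequalities. Section~\ref{sec:main} states the comparison theorem and the decomposition behind it. Section~\ref{sec:field} studies the role of the field, and Section~\ref{sec:general} treats general pair interactions. Section~\ref{sec:conclusion} lists some remaining questions. All proofs are in the appendices.

\subsection{Additional related works}
\citet{DSS} proved that the covariances of a ferromagnet are largest at zero field, and \citet{ABBD} extended this to a class of continuous spins by a maximum principle in the field. \citet{BD} used the inequality to bound the log-Sobolev constant of a ferromagnet, uniformly in the field, in terms of its susceptibility. \citet{CE} recovered a variant of that bound by stochastic localization. Our comparison theorem does not use these results. We use them only in an application, to transfer such a bound from ferromagnets to other systems.

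Our results also concern block factorization of entropy. \citet{CP} derived it on $\ZZ^d$ from strong spatial mixing, and \citet{CCP} studied it by stochastic localization. \citet{GP} derived it from spectral independence without a degree bound. They also found the sharp uniform constant for pair systems in which the oscillations of the potentials have row sums below two. These works give sufficient conditions for a bounded constant. Our theorem instead compares the optimal constants of two systems, and it applies at low temperature as well.

\subsection{Notations}
Throughout, $V$ is a finite nonempty set and $\Omega=\{-1,1\}^V$. Coupling matrices are real and symmetric with zero diagonal. The notation $|K|\le J$ is entrywise, and $\|J\|$ is the operator norm. We write $\sigma^u$ for $\sigma$ with the spin at $u$ flipped, and $s\sigma$ for the entrywise product of $s,\sigma\in\Omega$. For a probability measure $\mu$, we denote the mean of $f$ by $\mu(f)$ and its conditional mean given the spins outside $B\subset V$ by $\mu_Bf$.

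\section{The Ising model and its functional inequalities}\label{sec:model}

The Ising measure with couplings $K$ and field $h\in\RR^V$ is
\[
\pi_{K,h}(\sigma)\propto\exp\Big(\sum_{\{u,v\}}K_{uv}\sigma_u\sigma_v+\sum_uh_u\sigma_u\Big),\qquad\sigma\in\Omega,
\]
where the first sum is over unordered pairs. It is a ferromagnet if $K\ge0$. The Glauber dynamics for $\mu=\pi_{K,h}$ resamples each spin at rate one from its conditional law. Its generator is $Lf=\sum_u(\mu_{\{u\}}f-f)$. The relaxation time $\tau(K,h)$ is the inverse of the smallest nonzero eigenvalue of $-L$. Equivalently, it is the best constant in
\begin{equation}\label{eq:poincare}
\Var_\mu f\le\tau\sum_u\mu\big((f-\mu_{\{u\}}f)^2\big).
\end{equation}
In discrete time, the relaxation time is $|V|\,\tau(K,h)$.

Our argument uses only two properties of the right-hand side of \eqref{eq:poincare}, so we state it for a general family of inequalities. Let $\Phi$ be a continuous convex function on an interval $I$. For $f$ with values in $I$, put
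\[
\Ent^\Phi_\mu f=\mu(\Phi(f))-\Phi(\mu(f)).
\]
The choice $\Phi(x)=x^2$ gives the variance, and $\Phi(x)=x\log x$ gives the entropy.

\begin{definition}[Energy]\label{def:energy}
An energy assigns a number $\cE(\mu,f)\ge0$ to every probability measure $\mu$ on $\Omega$ and every $f:\Omega\to I$, with the following properties.
\begin{enumerate}[leftmargin=*]
\item For fixed $f$, the map $\mu\mapsto\cE(\mu,f)$ is continuous and concave.
\item For all $s\in\Omega$, we have $\cE(\mu^s,f^s)=\cE(\mu,f)$, where $\mu^s(\sigma)=\mu(s\sigma)$ and $f^s(\sigma)=f(s\sigma)$.
\end{enumerate}
We write $C(\mu)\in[0,\infty]$ for the best constant such that $\Ent^\Phi_\mu f\le C(\mu)\,\cE(\mu,f)$ for all $f$. The worst-field constant is $C^*(J)=\sup_{h\in\RR^V}C(\pi_{J,h})$.
\end{definition}

There are two main families of energies, both checked in Lemma~\ref{lem:energy}. The first consists of the \textit{block energies}
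\begin{equation}\label{eq:block}
\cE(\mu,f)=\sum_{B\subset V}a_B\,\mu\big(\Phi(f)-\Phi(\mu_Bf)\big),\qquad a_B\ge0.
\end{equation}
For $\Phi(x)=x^2$, the constant $C(\mu)$ is the relaxation time of the dynamics that resamples $B$ at rate $a_B$. Unit weights on singletons give \eqref{eq:poincare}. For $\Phi(x)=x\log x$, it is the block factorization constant of entropy. The second family is
\begin{equation}\label{eq:edge}
\cE(\mu,f)=\sum_u\sum_\sigma c\big(\mu(\sigma),\mu(\sigma^u)\big)\,\Psi\big(f(\sigma),f(\sigma^u)\big),
\end{equation}
where $\Psi\ge0$ and $c\ge0$ is continuous and concave on $[0,\infty)^2$. The choices $c(x,y)=xy/(x+y)$, $\min(x,y)$ and $x+y$ give, up to normalization, the heat-bath form, the Metropolis form and the form used by \citet{BD}. The choices $\Psi(x,y)=(x-y)^2$, $(\sqrt x-\sqrt y)^2$ and $(x-y)\log(x/y)$ give the Poincar\'e, log-Sobolev and modified log-Sobolev inequalities.

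\section{Relaxation times of Ising models}\label{sec:main}

Our main result compares any Ising model with the ferromagnet that dominates its couplings.

\begin{theorem}\label{thm:main}
Fix $\Phi$ and an energy as in Definition~\ref{def:energy}. If $|K|\le J$, then
\[
C(\pi_{K,h})\le C^*(J)\qquad\text{for every }h\in\RR^V.
\]
In particular, $\sup_{|K|\le J}\sup_h\tau(K,h)=\tau^*(J)$.
\end{theorem}

Taking $K\ge0$ and the supremum over $h$ answers the monotonicity problem for the worst field.

\begin{corollary}\label{cor:mono}
If $0\le J\le J'$, then $C^*(J)\le C^*(J')$ and $\tau^*(J)\le\tau^*(J')$. Thus the worst-field relaxation time of the ferromagnet is nondecreasing in each coupling, in the inverse temperature, and under the addition of edges.
\end{corollary}

Theorem~\ref{thm:main} follows from a decomposition of the measure. To state it, we allow infinite fields.

\begin{definition}[Dominated and unfrustrated measures]\label{def:classes}
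For $J\ge0$, let $\cM_J$ be the set of probability measures of the form
\begin{equation}\label{eq:param}
\nu(\sigma)\propto\exp\Big(\sum_{\{u,v\}}K_{uv}\sigma_u\sigma_v\Big)\prod_u\rho_u(\sigma_u),\qquad|K|\le J,
\end{equation}
where each $\rho_u$ is a probability measure on $\{-1,1\}$. We call $u$ \textit{free} if $\rho_u$ charges both values, and \textit{pinned} otherwise. Let $\cF_J\subset\cM_J$ consist of the measures that have a representation \eqref{eq:param} with $K_{uv}=s_us_vJ_{uv}$ for some $s\in\Omega$.
\end{definition}

After flipping the spins at which $s_u=-1$, a measure in $\cF_J$ is the ferromagnet with couplings exactly $J$, in a field that may be infinite at some sites.

\begin{theorem}\label{thm:needle}
For every $\mu\in\cM_J$ and every $f:\Omega\to\RR$, there are $N\le2^{|V|}$ measures $\nu_1,\dots,\nu_N\in\cF_J$ and positive weights $w_i$ with sum one, such that
\[
\mu=\sum_{i=1}^Nw_i\nu_i\qquad\text{and}\qquad\nu_i(f)=\mu(f)\quad\text{for all }i.
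\]
\end{theorem}

Both theorems are proved in Appendix~\ref{app:main}. Because all components have the same mean, the decomposition preserves the variance and the entropy of $f$ on average. Because the energy is concave, it cannot increase on average.

\begin{remark}
The decomposition depends on $f$, and it has to. If all components preserved the mean of every function, they would all be equal to $\mu$. Thus Theorem~\ref{thm:needle} is a tool for proving inequalities, and it does not provide a sampler.
\end{remark}

\section{The role of the external field}\label{sec:field}

It is natural to ask whether the supremum in \eqref{eq:taustar} can be removed. There are two obvious ways to try.
\begin{itemize}[leftmargin=*]
\item Case 1 (keep the field fixed). A spin held by a strong field acts on its neighbors as an additional field, which grows with the coupling. It can cancel their own field at one temperature and overwhelm it at another. We should therefore expect monotonicity to fail.
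\item Case 2 (replace the worst field by zero). Covariances are largest at zero field \citep{DSS}, so one might expect the same of the relaxation time. However, a field can block the cheapest route between two stable states.
\end{itemize}
We show that both obstructions are real, and then that a supremum over very few fields is enough. The proofs are in Appendix~\ref{app:field}.

\subsection{Fixed field and zero field}

\begin{proposition}[Fixed field]\label{prop:peaks}
For every $k\ge1$, there are $J\ge0$ and $h$ on $3k$ vertices such that the function $\beta\mapsto\tau(\beta J,h)$ has at least $k$ local maxima on $(0,\infty)$.
\end{proposition}

\begin{proposition}[Zero field]\label{prop:path}
Let $J$ be the adjacency matrix of the path on three vertices. Then
\[
\tau(\beta J,0)=\frac1{1-\sqrt{\tanh\beta\,\tanh2\beta}}\sim e^{2\beta}\quad(\beta\to\infty),
\qquad\text{while}\qquad
\tau^*(\beta J)\ge\frac16e^{8\beta/3}.
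\]
\end{proposition}

Hence $\tau^*(J)$ cannot be replaced by $\tau(J,0)$ in Theorem~\ref{thm:main}, even at the cost of a constant factor.

\subsection{Fields at the endpoints suffice}

\begin{proposition}\label{prop:local}
Let $0\le J\le J'$, and let $S\subset V$ contain both endpoints of every pair on which $J$ and $J'$ differ. Then for every $h\in\RR^V$,
\[
\tau(J,h)\le\sup\big\{\tau(J',h'):\ h'_u=h_u\text{ for all }u\notin S\big\}.
\]
\end{proposition}

For example, suppose that we increase one coupling $J_{uv}$ of a zero-field ferromagnet. The new model is then at least as slow as the old one, after a supremum over the two numbers $h_u$ and $h_v$.

\subsection{Further discussion}
Peres's conjecture asserts that these two numbers can be taken to be zero. We do not prove this. Our splitting always creates fields, and by Proposition~\ref{prop:path} they cannot simply be discarded afterwards. The same proposition shows that the worst-field problem is not a restatement of the zero-field one. Corollary~\ref{cor:mono} gives the zero-field inequality $\tau(J,0)\le\tau(J',0)$ for all $0\le J\le J'$ only when zero is a worst field for $J'$.

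\section{The general pair-interaction model}\label{sec:general}

We now allow the spins to take values in arbitrary measurable spaces $S_u$.

\begin{definition}[Pair system]\label{def:pair}
A pair system is a probability measure on $\prod_uS_u$ of the form
\[
\mu(d\sigma)\propto\exp\Big(\sum_{\{u,v\}}\varphi_{uv}(\sigma_u,\sigma_v)\Big)\prod_u\rho_u(d\sigma_u),
\]
where the $\rho_u$ are probability measures and the $\varphi_{uv}$ are bounded and measurable. It has \textit{strength at most $J$} if, for all pairs $\{u,v\}$ and all $x,x'\in S_u$ and $y,y'\in S_v$,
\begin{equation}\label{eq:strength}
\big|\varphi_{uv}(x,y)+\varphi_{uv}(x',y')-\varphi_{uv}(x,y')-\varphi_{uv}(x',y)\big|\le4J_{uv}.
\end{equation}
\end{definition}

The Ising interaction $Kxy$ and the $O(N)$ interaction $K\langle x,y\rangle$ on the unit sphere both have strength $|K|$. The Potts interaction $K\mathbf1\{x=y\}$ has strength $|K|/2$. Fields and boundary conditions only change the measures $\rho_u$.

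\subsection{Relaxation times of pair systems}

\begin{theorem}\label{thm:general}
Let $\cE$ be a block energy \eqref{eq:block}, and let $C^*(J)<\infty$ be the corresponding worst-field constant of the Ising ferromagnet. For every pair system $\mu$ of strength at most $J$, and every measurable $f$ with values in a compact subinterval of $I$,
\[
\Ent^\Phi_\mu f\le C^*(J)\,\cE(\mu,f).
\]
\end{theorem}

Theorem~\ref{thm:general} is proved in Appendix~\ref{app:general}. The constant is optimal for every $V$, $J$, $\Phi$ and $(a_B)$, because the measures $\pi_{J,h}$ are themselves pair systems of strength at most $J$.

\begin{corollary}\label{cor:potts}
Let $q\ge2$ and $K\ge0$. Consider the Potts measures on $\{1,\dots,q\}^V$ proportional to
\[
\exp\Big(\sum_{\{u,v\}}K_{uv}\mathbf1\{\sigma_u=\sigma_v\}+\sum_uh_u(\sigma_u)\Big).
\]
For every block energy, the supremum of their best constants over all functions $h_u$ equals $C^*(K/2)$. In particular, it does not depend on $q$ and is nondecreasing in each coupling.
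\end{corollary}

\subsection{Transferring a bound from the ferromagnet}

Every field-uniform bound on $C^*(J)$ now applies to all pair systems without loss. We illustrate this with the susceptibility bound of \citet{BD} and \citet{CE}. Put
\[
\chi(J)=\max_u\sum_v\pi_{J,0}(\sigma_u\sigma_v),\qquad a_{\min}=\min_u\sum_{B\ni u}a_B.
\]

\begin{corollary}\label{cor:chi}
Let $\Phi(x)=x^2$ or $\Phi(x)=x\log x$, and let $\cE$ be a block energy with $a_{\min}>0$. Every pair system $\mu$ of strength at most $J$ satisfies, for $f$ as in Theorem~\ref{thm:general},
\[
\Ent^\Phi_\mu f\le\frac1{a_{\min}}\exp\Big(2\|J\|\int_0^1\chi(tJ)\,dt\Big)\,\cE(\mu,f).
\]
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}. As an example, let $J$ be $\beta$ times the adjacency matrix of a finite subset of $\ZZ^d$, $d\ge2$. Then $\|J\|\le2d\beta$, and $\chi(tJ)$ is at most the infinite-volume Ising susceptibility at $\beta$. The latter is finite for $\beta<\beta_c(d)$ \citep{ABF}. So the constant is bounded in this whole range, uniformly in the volume, the state spaces and the interactions of strength at most $\beta$.

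\section{Conclusion}\label{sec:conclusion}

We have shown that the worst-field relaxation time of the Ising ferromagnet is monotone in the couplings on every graph. It also equals the largest relaxation time among all pair systems of the same strength. The same statements hold for block factorization of entropy. They come from a finite decomposition into spin-flipped ferromagnets that preserves the mean of one test function.

The main remaining question is the zero-field conjecture, which asks for the removal of the two fields in Proposition~\ref{prop:local}. It would also be useful to identify the graphs on which zero is a worst field. Finally, the mixing time in total variation is not the best constant of an inequality of the type in Definition~\ref{def:energy}, and our method does not decide whether its worst-field value is monotone.

\appendix

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:needle}}\label{app:main}

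The proof has four steps.
\begin{enumerate}[leftmargin=*]
\item We check that the energies are concave, so that an inequality passes from the components of a mean-preserving mixture to the mixture; see Lemmas~\ref{lem:energy} and \ref{lem:transfer}.
\item We write the measure as a mixture of components that cannot be split further; see Lemma~\ref{lem:split}.
\item We show that such components are spin-flipped ferromagnets, which proves Theorem~\ref{thm:needle}.
\item We combine these facts to prove Theorem~\ref{thm:main}.
\end{enumerate}

\subsection{Step 1: concavity of the energy}

\begin{lemma}\label{lem:energy}
The expressions \eqref{eq:block} and \eqref{eq:edge} are energies. The expression \eqref{eq:block} is continuous and concave in $\mu$ on any finite product space.
\end{lemma}

\begin{proof}
Both expressions are invariant under spin flips. For \eqref{eq:edge}, the other properties follow from those of $c$. For \eqref{eq:block}, nonnegativity is Jensen's inequality. Let $\eta$ range over the configurations outside $B$, and let $\mathbf1_\eta$ be the indicator that $\sigma$ agrees with $\eta$ there. Then
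\[
\mu\big(\Phi(\mu_Bf)\big)=\sum_\eta P\big(\mu(f\mathbf1_\eta),\mu(\mathbf1_\eta)\big),\qquad P(x,y)=y\,\Phi(x/y),\quad P(0,0)=0.
\]
The perspective function $P$ is convex and continuous on the cone $\{y\ge0,\ y\min f\le x\le y\max f\}$. Its two arguments above are linear in $\mu$, and so is $\mu(\Phi(f))$. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\mu=\sum_iw_i\nu_i$ be a finite mixture with $\nu_i(f)=\mu(f)$ for all $i$. Suppose that $\cE(\cdot,f)$ is concave and that $\Ent^\Phi_{\nu_i}f\le C\,\cE(\nu_i,f)$ for all $i$, where $0\le C<\infty$. Then $\Ent^\Phi_\mu f\le C\,\cE(\mu,f)$.
\end{lemma}

\begin{proof}
Since the means agree,
\[
\Ent^\Phi_\mu f=\sum_iw_i\Ent^\Phi_{\nu_i}f\le C\sum_iw_i\,\cE(\nu_i,f)\le C\,\cE(\mu,f).\qedhere
\]
\end{proof}

\subsection{Step 2: reduction to measures that cannot be split}

Let $\cM$ be a set of probability measures on a finite set $X$, and let $g:X\to\RR$. We call $\theta:X\to\RR$ a \textit{splitting direction} at $\nu\in\cM$ if the following three conditions hold:
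\begin{enumerate}[label=(\roman*)]
\item $\theta$ is not constant on the support of $\nu$;
\item $\nu(g\theta)=0$;
\item for some $\varepsilon>0$ with $\varepsilon\max|\theta|<1$, both probability measures $\nu_\pm\propto(1\pm\varepsilon\theta)\nu$ belong to $\cM$.
\end{enumerate}

\begin{lemma}\label{lem:split}
Suppose that $\cM$ is compact, and let $\mu\in\cM$ satisfy $\mu(g)=0$. Then $\mu$ is a convex combination of at most $|X|$ measures $\nu\in\cM$, each of which satisfies $\nu(g)=0$ and has no splitting direction.
\end{lemma}

\begin{proof}
The set $\cC=\{\nu\in\cM:\nu(g)=0\}$ is compact. Its convex hull is therefore a compact convex set of dimension at most $|X|-1$. By the theorems of Minkowski and Carath\'eodory, $\mu$ is a convex combination of at most $|X|$ extreme points of $\conv\cC$. Every such extreme point $\nu$ lies in $\cC$.

Suppose that $\theta$ is a splitting direction at $\nu$. By (ii) and (iii), both $\nu_+$ and $\nu_-$ belong to $\cC$. By (i), they are distinct. Moreover,
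\[
\nu=\frac{1+\varepsilon\nu(\theta)}2\,\nu_++\frac{1-\varepsilon\nu(\theta)}2\,\nu_-,
\]
and both weights are positive. This contradicts the extremality of $\nu$.
\end{proof}

\subsection{Step 3: identification of the components}\label{app:step3}

\begin{proof}[Proof of Theorem~\ref{thm:needle}]
The parameters $(K,\rho)$ in \eqref{eq:param} range over a compact set, on which the normalizing constant is continuous and positive. Hence $\cM_J$ is compact. Put $g=f-\mu(f)$. By Lemma~\ref{lem:split}, it suffices to show that $\nu\in\cF_J$ whenever $\nu\in\cM_J$ satisfies $\nu(g)=0$ and has no splitting direction. Fix a representation $(K,\rho)$ of such a measure, and put
\[
p_u=\nu(g\sigma_u)=\Cov_\nu(f,\sigma_u).
\]

\textit{One free site.} If $u$ is free, then $p_u\ne0$. Otherwise $\theta=\sigma_u$ would be a splitting direction, since the factor $1\pm\varepsilon\sigma_u$ can be absorbed into $\rho_u$. Define $s_u=\operatorname{sign}(p_u)$ for free $u$, and $s_u=1$ for pinned $u$.

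\textit{Two free sites.} Let $u\ne v$ be free, and consider
\[
\theta=p_v\sigma_u-p_u\sigma_v.
\]
Then $\nu(g\theta)=p_vp_u-p_up_v=0$. The support of $\nu$ is a product set and $p_v\neq0$, so $\theta$ is not constant on it. Every positive function $\psi$ of $(\sigma_u,\sigma_v)$ can be written as
\[
\psi=\exp(b_0+b_1\sigma_u+b_2\sigma_v+\kappa\sigma_u\sigma_v),\qquad
\kappa=\frac14\log\frac{\psi(1,1)\,\psi(-1,-1)}{\psi(1,-1)\,\psi(-1,1)}.
\]
For $\psi=1\pm\varepsilon\theta$ with $\varepsilon>0$ small, this gives
\begin{equation}\label{eq:kappa}
\kappa=\frac14\log\frac{1-\varepsilon^2(p_u-p_v)^2}{1-\varepsilon^2(p_u+p_v)^2}
\end{equation}
for \textit{both} choices of the sign. Thus $\nu_+$ and $\nu_-$ are obtained from $\nu$ by changing $\rho_u$ and $\rho_v$ and replacing $K_{uv}$ by $K_{uv}+\kappa$. By \eqref{eq:kappa}, we have $s_us_v\kappa>0$, and $\kappa\to0$ as $\varepsilon\to0$.

Suppose that $s_us_vK_{uv}<J_{uv}$. For small $\varepsilon$ we then have
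\[
-J_{uv}\le s_us_vK_{uv}<s_us_v(K_{uv}+\kappa)\le J_{uv}.
\]
Hence $\nu_\pm\in\cM_J$, and $\theta$ is a splitting direction, which is a contradiction. We conclude that $K_{uv}=s_us_vJ_{uv}$.

\textit{A pinned site.} If $u$ is pinned, then $\sigma_u\sigma_v$ depends only on $\sigma_v$ on the support of $\nu$. We can therefore replace $K_{uv}$ by $s_us_vJ_{uv}$ and compensate by changing $\rho_v$. This changes neither $\nu$ nor the set of free sites. After doing so for every pair that contains a pinned site, we obtain a representation showing that $\nu\in\cF_J$.
\end{proof}

\subsection{Step 4: completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $C^*(J)<\infty$. We prove the slightly stronger statement
\begin{equation}\label{eq:allM}
\Ent^\Phi_\mu f\le C^*(J)\,\cE(\mu,f)\qquad\text{for all }\mu\in\cM_J\text{ and all }f:\Omega\to I.
\end{equation}
First let $\mu\in\cF_J$, with sign vector $s$ and no pinned site. Then $\mu^s=\pi_{J,h}$ for some $h\in\RR^V$. Hence \eqref{eq:allM} follows from the definition of $C^*(J)$ and the invariance of both sides under spin flips. Every measure in $\cF_J$ is a limit of such measures. Both sides are continuous in $\mu$ for fixed $f$, so \eqref{eq:allM} holds on all of $\cF_J$. For a general $\mu\in\cM_J$, it follows from Theorem~\ref{thm:needle} and Lemma~\ref{lem:transfer}.

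Since $\pi_{K,h}\in\cM_J$ whenever $|K|\le J$, the first assertion follows. For the second, use the energy in \eqref{eq:poincare} and note that $K=J$ is allowed in the supremum.
\end{proof}

\section{Proof of Propositions~\ref{prop:peaks}, \ref{prop:path} and \ref{prop:local}}\label{app:field}

\subsection{Proof of Proposition~\ref{prop:peaks}}

Consider first two spins $u,v$ with coupling $\beta$, field $x$ at $u$ and no field at $v$. Updating $v$ maps $\sigma_v$ to $(\tanh\beta)\sigma_u$. Updating $u$ maps $\sigma_u$ to a constant plus $D\sigma_v$, where
\[
D=D(\beta,x)=\tfrac12\big(\tanh(x+\beta)-\tanh(x-\beta)\big).
\]
On affine functions, $-L$ therefore has the eigenvalues $0$ and $1\pm\sqrt{D\tanh\beta}$. Its trace is $4$, so the remaining eigenvalue is $2$. The spectral gap is
\[
\gamma(\beta,x)=1-\sqrt{D(\beta,x)\tanh\beta}.
\]

Now take $k$ disjoint triples $(u_j,v_j,w_j)$, $1\le j\le k$, with
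\[
J_{u_jv_j}=1,\qquad J_{u_jw_j}=R,\qquad h_{u_j}=-Rj,\qquad h_{v_j}=0,\qquad h_{w_j}=H,
\]
and all other couplings zero. Fix $\beta$ and $R$, and let $H\to\infty$. The generator of the $j$th triple converges to a block triangular matrix. The block $\sigma_{w_j}=1$ is the two-spin generator with $x=R(\beta-j)$. The block $\sigma_{w_j}=-1$ is left at rate one, so it contributes only eigenvalues of $-L$ that are at least one. By continuity of eigenvalues, the gap of the triple tends to $\gamma(\beta,R(\beta-j))$. The gap of the whole system is the minimum of the gaps of the triples.

At $\beta=j$, we have $\gamma(j,0)=1-\tanh j<1/4$. At $\beta\in\{\frac12,\frac32,\dots,k+\frac12\}$, we have $\gamma(\beta,R(\beta-j))\to1$ for every $j$ as $R\to\infty$. Choosing first $R$ and then $H$ large, we obtain
\[
\tau(jJ,h)>4\qquad\text{and}\qquad\tau\big((j\pm\tfrac12)J,h\big)<2\qquad\text{for }1\le j\le k.
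\]
The function $\beta\mapsto\tau(\beta J,h)$ is continuous, so it has a local maximum in each interval $(j-\frac12,j+\frac12)$.\qed

\subsection{Proof of Proposition~\ref{prop:path}}

Label the path $1,2,3$. Put $t=\tanh\beta$, $t'=\tanh2\beta$ and $r=\sqrt{tt'}$. At zero field, updating an endpoint replaces its spin by $t\sigma_2$, and updating the middle vertex replaces $\sigma_2$ by $\frac{t'}2(\sigma_1+\sigma_3)$. Hence $L$ does not increase the degree of a multilinear polynomial. Modulo terms of lower degree,
\begin{gather*}
L\sigma_1=t\sigma_2-\sigma_1,\qquad L\sigma_2=\tfrac{t'}2(\sigma_1+\sigma_3)-\sigma_2,\qquad L(\sigma_1\sigma_2\sigma_3)=-3\sigma_1\sigma_2\sigma_3,\\
L(\sigma_1\sigma_2)=\tfrac{t'}2\sigma_1\sigma_3-2\sigma_1\sigma_2,\qquad L(\sigma_1\sigma_3)=t(\sigma_1\sigma_2+\sigma_2\sigma_3)-2\sigma_1\sigma_3.
\end{gather*}
The remaining two formulas follow by exchanging $1$ and $3$. The eigenvalues of $-L$ are thus $0$, $1$, $1\pm r$, $2$, $2\pm r$ and $3$. This gives $\tau(\beta J,0)=1/(1-r)$, and $1-r\sim e^{-2\beta}$.

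Now take $h=(-\beta/3,\,2\beta/3,\,-\beta/3)$, and let $m$ be the probability of the all-minus state. Since the fields sum to zero, the all-plus state has the same probability, so $m\le1/2$. Starting from the all-minus state, flipping an endpoint changes the logarithm of the weight by $-2\beta-2\beta/3$. Flipping the middle spin changes it by $-4\beta+4\beta/3$. Both numbers equal $-8\beta/3$, so the total exit rate is at most $3e^{-8\beta/3}$. The indicator of the all-minus state has variance $m(1-m)\ge m/2$ and Dirichlet form at most $3me^{-8\beta/3}$. By \eqref{eq:poincare}, $\tau(\beta J,h)\ge e^{8\beta/3}/6$.\qed

\subsection{Proof of Proposition~\ref{prop:local}}

Let $\mu=\pi_{J,h}$ and $\lambda=1/\tau(J,h)$. As in \citet{Nacu}, the eigenvalue $\lambda$ has an increasing eigenfunction. Indeed, the increasing functions span all functions on $\Omega$. So some increasing $f_0$ has a nonzero orthogonal projection $f$ onto the eigenspace of $\lambda$. The heat-bath updates of a ferromagnet preserve increasing functions, and hence so does $e^{tL}$. Therefore
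\[
f=\lim_{t\to\infty}e^{\lambda t}\big(e^{tL}f_0-\mu(f_0)\big)
\]
is increasing. It satisfies $\mu(f)=0$ and attains equality in \eqref{eq:poincare}.

Let $\cM$ be the set of measures of the form \eqref{eq:param} in which $J\le K\le J'$, the measure $\rho_u$ is arbitrary for $u\in S$, and $\rho_u(\sigma_u)\propto e^{h_u\sigma_u}$ for $u\notin S$. This set is compact and contains $\mu$. Apply Lemma~\ref{lem:split} with $g=f$, and let $\nu$ be one of the resulting components.

The FKG inequality \citep{FKG} states that increasing functions are nonnegatively correlated under a ferromagnet in any field. Hence $p_u=\nu(f\sigma_u)\ge0$ for all $u$. We now repeat the three cases of Section~\ref{app:step3} for sites in $S$.
\begin{itemize}[leftmargin=*]
\item If $u\in S$ is free, then $p_u\neq0$, so $p_u>0$.
\item If $u,v\in S$ are both free, then $\kappa>0$ in \eqref{eq:kappa}. Since $\nu$ has no splitting direction, $K_{uv}=J'_{uv}$.
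\item If $u,v\in S$ and $u$ is pinned, then $K_{uv}$ can be replaced by $J'_{uv}$ after a change of $\rho_v$.
\end{itemize}
For a pair not contained in $S$, we have $K_{uv}=J_{uv}=J'_{uv}$ already. Thus $\nu$ is a limit of measures $\pi_{J',h'}$ with $h'=h$ outside $S$.

Let $T$ be the supremum in the proposition, which we may assume to be finite. By continuity, every component $\nu$ satisfies \eqref{eq:poincare} with constant $T$. By Lemma~\ref{lem:transfer}, the pair $(\mu,f)$ satisfies it too. Since $f$ is extremal for $\mu$ and is not constant, $\tau(J,h)\le T$.\qed

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

\subsection{Step 1: finite state spaces}

Suppose that every $S_u$ is finite. Let $\cM$ be the set of pair systems with the given potentials $\varphi_{uv}$ and arbitrary measures $\rho_u$. It is compact. Apply Lemma~\ref{lem:split} with $g=f-\mu(f)$, and let $\nu$ be a component, with single-site measures $\rho_u$.

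We claim that each $\rho_u$ charges at most two points. Otherwise, the functions of $\sigma_u$ on the support of $\rho_u$ form a space of dimension at least three. The condition $\nu(g\theta)=0$ leaves a subspace of dimension at least two, which contains a nonconstant function $\theta$. Extend $\theta$ by zero to $S_u$. For small $\varepsilon$, the factor $1\pm\varepsilon\theta$ can be absorbed into $\rho_u$. So $\theta$ is a splitting direction, which is a contradiction.

Label each two-point support by $\{-1,1\}$, and regard a site with a one-point support as pinned. On two free sites, $\varphi_{uv}$ takes the form
\[
b_0+b_1\sigma_u+b_2\sigma_v+K_{uv}\sigma_u\sigma_v,
\]
where $4|K_{uv}|$ is an instance of the left-hand side of \eqref{eq:strength}. Thus $|K_{uv}|\le J_{uv}$. A potential involving a pinned site depends on at most one spin. Under this labeling, $\nu$ is therefore a member of $\cM_J$.

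The labeling acts site by site, so it preserves conditional expectations and block energies. By \eqref{eq:allM}, $\Ent^\Phi_\nu f\le C^*(J)\,\cE(\nu,f)$. Lemmas~\ref{lem:energy} and \ref{lem:transfer} now give the same inequality for $\mu$.

\subsection{Step 2: arbitrary state spaces}

Let $\rho=\bigotimes_u\rho_u$. There are countably generated $\sigma$-algebras $\cG_u$ on $S_u$ such that $f$ and all the potentials are measurable for the corresponding product $\sigma$-algebras. Choose finite $\sigma$-algebras $\cG_u^k$ that increase with $k$ and generate $\cG_u$. Let $\varphi^k_{uv}$ and $f^k$ be the conditional expectations under $\rho$ of $\varphi_{uv}$ and $f$, given $\bigotimes_u\cG^k_u$. Let $\mu^k$ be the pair system with potentials $\varphi^k_{uv}$ and single-site measures $\rho_u$.

The potential $\varphi^k_{uv}$ is the average of $\varphi_{uv}$ over products of atoms of positive measure. Averaging \eqref{eq:strength} over four such atoms shows that it still has strength at most $J_{uv}$. Both $f^k$ and the density $W^k=d\mu^k/d\rho$ are constant on products of atoms. So Step 1 applies to the finite system whose states are these atoms, and gives
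\begin{equation}\label{eq:approx}
\Ent^\Phi_{\mu^k}f^k\le C^*(J)\,\cE(\mu^k,f^k).
\end{equation}
By martingale convergence, $f^k\to f$ and $W^k\to W=d\mu/d\rho$ almost everywhere. The functions $f^k$ stay in one compact subinterval of $I$, and the $W^k$ are uniformly bounded above and away from zero. Write $\rho_B=\bigotimes_{u\in B}\rho_u$. By Fubini's theorem and bounded convergence,
\[
\mu^k_Bf^k=\frac{\int f^kW^k\,d\rho_B}{\int W^k\,d\rho_B}\longrightarrow\mu_Bf\qquad\text{almost everywhere}.
\]
Since $\Phi$ is continuous, we can pass to the limit on both sides of \eqref{eq:approx}.\qed

\section{Proof of Corollaries~\ref{cor:potts} and \ref{cor:chi}}\label{app:cor}

\subsection{Proof of Corollary~\ref{cor:potts}}

The Potts system has strength at most $K/2$, so the supremum is at most $C^*(K/2)$ by Theorem~\ref{thm:general}. Conversely, let the fields of all colors except two tend to $-\infty$. On the two remaining colors, labeled $\pm1$, we have $\mathbf1\{\sigma_u=\sigma_v\}=(1+\sigma_u\sigma_v)/2$. Hence every $\pi_{K/2,h}$ is a limit of Potts measures. Any function on $\Omega$ extends to $\{1,\dots,q\}^V$. By the continuity in Lemma~\ref{lem:energy}, a constant that works for all Potts fields also works for $\pi_{K/2,h}$.\qed

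\subsection{Proof of Corollary~\ref{cor:chi}}

By Theorem~\ref{thm:general}, it suffices to bound $C^*(J)$. The argument is that of \citet{BD} and \citet{CE}, and we include it to cover block energies. We write $\Ent$ for $\Ent^\Phi$ when $\Phi(x)=x\log x$. We use three known results.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For $J\ge0$ and every $h$, we have $0\le\Cov_{\pi_{J,h}}(\sigma_u,\sigma_v)\le\pi_{J,0}(\sigma_u\sigma_v)$; see \citet{FKG} and \citet[Corollary 1.3]{DSS}. So the covariance matrix of $\pi_{J,h}$ has norm at most $\chi(J)$.
\item If a probability measure $\gamma\propto e^{-U(z)}dz$ satisfies $\nabla^2U\succeq\kappa\,\mathrm{Id}$ with $\kappa>0$, then $\Var_\gamma F\le\kappa^{-1}\gamma(|\nabla F|^2)$. Also, $\Ent_\gamma F\le(2\kappa)^{-1}\gamma(|\nabla F|^2/F)$ for $F>0$. This is the Bakry--\'Emery criterion \citep{BGL}.
\item For product measures, $a_{\min}\Ent^\Phi_\mu f\le\cE(\mu,f)$, so $C^*(0)\le1/a_{\min}$. For the entropy this is Shearer's inequality; see \citet{CP}. For the variance it follows from the Hoeffding decomposition.
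\end{enumerate}

Fix $t\in[0,1]$, $h\in\RR^V$ and a small $\delta>0$. Put $\chi=\chi(tJ)$ and
\[
M=\big(\delta(J+\|J\|\,\mathrm{Id})\big)^{1/2},\qquad\eta=2\delta\|J\|\chi<1,
\]
so that $\|M\|^2\chi\le\eta$. Let $Z(h')$ be the partition function of $\pi_{tJ,h'}$, and write $\pi_z=\pi_{tJ,h+Mz}$. Diagonal couplings do not change an Ising measure, so Gaussian integration gives
\[
\pi:=\pi_{(t+\delta)J,h}=\int\pi_z\,\gamma(dz),\qquad\gamma(dz)\propto e^{-|z|^2/2}Z(h+Mz)\,dz.
\]
By (a), the measure $\gamma$ satisfies (b) with $\kappa=1-\eta$.

Let $F(z)=\pi_z(f)$. Then $\nabla F=Mp$, where $p=\Cov_{\pi_z}(f,\sigma)\in\RR^V$. In the variance case, (a) and the Cauchy--Schwarz inequality give
\[
|p|^2\le\chi\Var_{\pi_z}f.
\]
In the entropy case, we may assume that $f\not\equiv0$, so that $F>0$. Since (a) holds for all fields, $\log\pi_z\big(e^{\langle y,\sigma-\pi_z(\sigma)\rangle}\big)\le\chi|y|^2/2$ for all $y$. The variational formula for the entropy then gives $\langle y,p\rangle\le\Ent_{\pi_z}f+F\chi|y|^2/2$. Optimizing over $y$ yields
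\[
|p|^2\le2\chi F\Ent_{\pi_z}f.
\]
In both cases, (b) implies that $\Ent^\Phi_\gamma F\le\frac\eta{1-\eta}\int\Ent^\Phi_{\pi_z}f\,\gamma(dz)$. Therefore
\[
\Ent^\Phi_\pi f=\int\Ent^\Phi_{\pi_z}f\,\gamma(dz)+\Ent^\Phi_\gamma F
\le\frac{C^*(tJ)}{1-\eta}\int\cE(\pi_z,f)\,\gamma(dz)
\le\frac{C^*(tJ)}{1-\eta}\,\cE(\pi,f),
\]
where the last step uses concavity. We have shown that
\[
C^*\big((t+\delta)J\big)\le\frac{C^*(tJ)}{1-2\delta\|J\|\chi(tJ)}.
\]
Start from (c) and iterate this bound with $\delta=1/k$. The function $t\mapsto\chi(tJ)$ is continuous, so letting $k\to\infty$ gives
\[
C^*(J)\le\frac1{a_{\min}}\exp\Big(2\|J\|\int_0^1\chi(tJ)\,dt\Big).
\]
This completes the proof.\qed

\end{document}
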